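\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Incoherence and partial locking in the generalized Winfree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the linear stability of incoherence in the Winfree model with
coupling $k\,r^{z-1}$, where $r$ is the Kuramoto order parameter and the frequencies are
uniform in $[1-\gamma,1+\gamma]$. The known phase diagram was obtained with $r$ frozen in
the linearization. Its fluctuation dominates at weak coupling and changes the diagram
qualitatively. For small $\gamma$ the incoherent state with $r>0$ is stable only inside
the ellipse $(k-4\gamma/\pi)^2+4(z-1)^2<(4\gamma/\pi)^2$. For every $\gamma$ and every
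$z\in(0,2)$ other than $1$, all stationary states are unstable at small $k$. We also prove
that partial locking survives for $z>1$: on both sides of $z=1$, in explicit ranges of
$\gamma$, periodic partially locked states exist for all sufficiently small $k$. The
locked cluster lies at one edge of the frequency band, and we compute its size and the
amplitude of the mean field.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Winfree \cite{winfree}, collective synchronization has been regarded as
a threshold phenomenon: a population of oscillators stays incoherent until the coupling
overcomes the spread of the natural frequencies. Below threshold the collective
oscillations are removed by a form of Landau damping \cite{smm}.

We consider the equations ($i=1,\dots,N$)
\be
\dot\theta_i=\omega_i-\frac{k\,r^{z-1}}{N}\sum_{j=1}^N(1+\cos\theta_j)\,\sin\theta_i\,,
\qquad Z=re^{i\psi}=\frac1N\sum_{j=1}^Ne^{i\theta_j}\,, \label{model}
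\ee
with $k>0$ and frequencies spread over $[1-\gamma,1+\gamma]$. For $z=1$ this is the
Winfree model whose phase diagram was found by Ariaratnam and Strogatz \cite{as}. They
derived the eigenvalue equation of the incoherent state and, by an expansion in $\gamma$,
the threshold $k=8\gamma/\pi+O(\gamma^3)$. The factor $r^{z-1}$ was proposed for the
Kuramoto model in \cite{fpw} (see also \cite{zw}) to describe arrays of Josephson
junctions. Giannuzzi, Marinazzo, Nardulli, Pellicoro and Stramaglia \cite{gm} carried it
over to the Winfree model. They concluded that the incoherent region shrinks for $z<1$ and
grows for $z>1$, and that partial locking is absent for $z>1$.

Later work on the Winfree model has treated the unlocking transition \cite{qrs}, given
rigorous conditions for locking and oscillator death \cite{okt,ryoo}, and reduced the case
of Lorentzian frequencies to two equations \cite{pm,gmp} by the Ott--Antonsen ansatz
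\cite{oa}. These papers take the coupling independent of $r$. To our knowledge the diagram
of \cite{gm} has not been revised.

The purpose of this work is to find the true stability region of incoherence for all $k$,
$\gamma$ and $z$, and to construct partially locked states where it is unstable. The
starting point is that, in contrast with the Kuramoto model, the incoherent state has a
small but nonzero $r$. A perturbation changes the coupling by the relative amount
$(z-1)\,\delta r/r$, which is large. This term was left out in \cite{gm}. It pushes the
frequency of the collective mode out of the band of the oscillators, where Landau damping
cannot act, and the threshold is lost. A mean field whose frequency differs from those of
the oscillators is known from another model with nonlinear coupling \cite{rp}.

In Section II we set up the continuum limit and state the results. They are proved in
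Section III, and Section IV contains the conclusions.

\section{The generalized Winfree model}

Put $\alpha=z-1$ and $\omega_\pm=1\pm\gamma$, with $0<\gamma<1$. Unless otherwise stated,
the frequency density is $g=1/2\gamma$ on the band $[\omega_-,\omega_+]$ and zero outside.
Brackets denote the average over $g$, and
$m=\av{1/\omega}=(2\gamma)^{-1}\ln(\omega_+/\omega_-)$. For $N\to\infty$ the phase
distribution $p(\theta,t,\omega)$ obeys
\be
\partial_tp+\partial_\theta\big[(\omega-\sigma\sin\theta)\,p\big]=0\,,\qquad
\sigma=k\,|Z|^{\alpha}(1+\re Z)\,,\qquad Z=\av{\int e^{i\theta}p\,d\theta}. \label{kin}
\ee
The Poisson kernel with first moment $a(\omega,t)$, which is a point mass when $|a|=1$,
solves \eqref{kin} provided that \cite{oa,pm}
\be
\dot a=i\omega a+\frac\sigma2\,(1-a^2)\,,\qquad Z=\av a\,. \label{ric}
\ee

The \emph{incoherent states} are the stationary solutions with $0<\sigma<\omega_-$. They
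are given by \cite{as,gm}
\be
a_0=\frac{i\sigma}{\omega+\Omega}\,,\qquad \Omega=\sqrt{\omega^2-\sigma^2}\,,\qquad
r=\av{\frac{\sigma}{\omega+\Omega}},\qquad k=\sigma\,r^{-\alpha}\,. \label{inc}
\ee
We label them by $\sigma$; partial death begins at $\sigma=\omega_-$. For $z>1$ there is
also the \emph{uniform state} $a=0$, with $r=\sigma=0$. As in \cite{as,gm}, we call an
incoherent state stable if it has no eigenvalue with positive real part. We call a
stationary state unstable if arbitrarily small perturbations lead to a fixed finite change
of $Z$.

The rotation numbers $\Omega$ fill an interval $[\Omega_-,\Omega_+]$. On this interval we
define
\be
w(\Omega)=\frac1{2\gamma}\,\frac{\Omega}{\Omega+\sqrt{\Omega^2+\sigma^2}}\,,\qquad
J(\nu)=\int_{\Omega_-}^{\Omega_+}\frac{w(\Omega)\,d\Omega}{\Omega+\nu}\,,\qquad
T(\nu)=\frac{2\nu}{\pi w(\nu)}\;{\rm PV}\!\!\int_{\Omega_-}^{\Omega_+}
\frac{w(\Omega)\,d\Omega}{\Omega^2-\nu^2}\,,
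\ee
and we put $\beta=\alpha/r$. The integrals become elementary with $\Omega=\sigma\sinh u$.

\medskip\noindent{\bf Result 1 (stability criterion).}
{\it For all $z$, $\gamma$ and $\sigma\in(0,\omega_-)$, the equation $T(\nu)=\beta$ has
exactly one root $\nu_*$ in $(\Omega_-,\Omega_+)$. Let
\be
H_*=\sigma\left[\frac\pi2\,(1+\beta^2)\,w(\nu_*)+\beta J(\nu_*)\right]. \label{Hstar}
\ee
If $H_*\le1$ the incoherent state is stable. If $H_*>1$ it has an eigenvalue with positive
real part and is unstable.}

\medskip\noindent{\bf Result 2 (size of the incoherent phase).}
{\it

(i) The incoherent state is unstable if $z\ge2$, or if
\be
\sigma\le\min\left\{\frac35\,\omega_-\,,\ \frac{\alpha^2}{(1+|\alpha|)\,\gamma m^2}\right\}.
\label{suff}
\ee
For $|z-1|\ge1/2$ this includes all $\sigma\le\omega_-/2$, whatever the value of $\gamma$.

(ii) For $0<z<2$, $z\ne1$, and any $\gamma$, every stationary state is unstable when $k$
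is small enough.

(iii) There are absolute constants $C$ and $\gamma_0>0$ such that, for $\gamma<\gamma_0$
and all $z$ and $\sigma$, the incoherent state is stable if
\be
E\equiv\sigma+\frac{4(z-1)^2}{\sigma}<\frac{8\gamma}{\pi}\,(1-C\gamma) \label{E}
\ee
and unstable if $E>(8\gamma/\pi)(1+C\gamma)$.

(iv) Let $g$ be any distribution supported in the band, and let $z<2$ and
$|z-1|>4\gamma/\omega_-^2$. Then the incoherent state is unstable for all small $k$.}

\medskip
For the last result we distinguish two cases:
\begin{itemize}
\item[(A)] $z<1$ with any $\gamma$, or $1<z\le2$ with $\gamma<1/3$;
\item[(B)] $1<z\le2$, $\gamma>1/3$, $\omega_+/\omega_-$ is not an integer, and
\be
\kappa\equiv1-\frac\alpha2-\alpha\,\frac{\ln(1/\omega_-)}{\ln(\omega_+/\omega_-)}>0\,.
\ee
\end{itemize}
The inequality $\kappa>0$ holds for every $\gamma$ when $z\le5/3$. Let $\omega_e=\omega_+$
if $z<1$ and $\omega_e=\omega_-$ if $z>1$.

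\medskip\noindent{\bf Result 3 (partial locking without threshold).}
{\it In cases (A) and (B), for every sufficiently small $k$, Eq.~\eqref{kin} has a
time-periodic solution in which a fraction $f\in(0,1)$ of the oscillators is locked to the
frequency $\nu$ of the mean field. As $k\to0$ one has $\nu\to\omega_e$ and
$r(t)=R\,(1+o(1))$, where $R\to0$ and
\be
R^{\,4-2z}\sim\frac{|\alpha|\,m}{16\gamma}\;k^2\ln\frac1R\,. \label{R}
\ee
The locked fraction is
\be
f\sim\left(\frac{9}{16\,|\alpha|\,\gamma m}\right)^{1/3}R^{5/3}\quad\text{in case (A)},\qquad
f\sim\frac{2(1+x_*)\,R}{\ln(1/R)}\quad\text{in case (B)}, \label{f}
\ee
where $x_*$ is defined by $\int_{-x_*}^1\sqrt{1-y^2}\,dy=\pi\kappa/4$.}

\medskip
Here $\sim$ means that the ratio of the two sides tends to $1$.

\section{Analytical results}

\subsection{Stability boundary of the incoherent phase}

In the state \eqref{inc} one has $Z=ir$. Hence $\delta r=\im\delta Z$ and
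\be
\delta\sigma=\sigma\,\big(\re\delta Z+\beta\,\im\delta Z\big)\,. \label{dsigma}
\ee
Consider perturbations proportional to $e^{\lambda t}$ with $\re\lambda>0$. For given
$\delta\sigma$ the linearized continuity equation has only one solution periodic in
$\theta$, because its homogeneous solution is multiplied by
$e^{-2\pi\lambda/\Omega}\neq1$ after one turn. We may therefore compute this solution from
\eqref{ric} without loss of generality. The linearization of \eqref{ric} is
\be
\delta\dot a=i\Omega\,\delta a+\frac{\omega}{\omega+\Omega}\,\delta\sigma\,. \label{lin}
\ee
We solve for the real and imaginary parts of $\delta a$, insert them in \eqref{dsigma} and
use $\omega\,d\omega=\Omega\,d\Omega$. The eigenvalue equation is $H(\lambda)=1$, with
\be
H(\lambda)=\sigma\av{\frac{\omega}{\omega+\Omega}\,\frac{\lambda+\beta\Omega}{\lambda^2+\Omega^2}}
=\sigma\int_{\Omega_-}^{\Omega_+}w(\Omega)\,\frac{\lambda+\beta\Omega}{\lambda^2+\Omega^2}\,d\Omega\,.
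\label{H}
\ee
For $\beta=0$ this is the equation of \cite{as}, which was used for all $z$ in \cite{gm}.
However, $\sigma\beta\to2\alpha/m$ as $\sigma\to0$, so at weak coupling the term in $\beta$
is the leading one.

We first show that $\nu_*$ is unique. Extend $w$ by zero outside $[\Omega_-,\Omega_+]$.
The substitution $\Omega=\nu e^{\pm u}$ gives
\be
T(\nu)=\frac1\pi\int_0^\infty\frac{w(\nu e^{u})-w(\nu e^{-u})}{w(\nu)}\,\frac{du}{\sinh u}\,.
\ee
Now $d\ln w/d\ln\Omega=1-\Omega/\omega$ is strictly decreasing, so $\ln w$ is a concave
function of $\ln\Omega$. Thus $w(\nu e^u)/w(\nu)$ is nonincreasing in $\nu$ and
$w(\nu e^{-u})/w(\nu)$ is nondecreasing, strictly so for small $u$. It follows that $T$ is
strictly decreasing. It is continuous and diverges logarithmically, to $+\infty$ at
$\Omega_-$ and to $-\infty$ at $\Omega_+$. It therefore takes the value $\beta$ once.

We count the roots by the argument principle, as in the Penrose criterion for plasmas
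\cite{penrose}. For $\nu\in(\Omega_-,\Omega_+)$ the Plemelj formula gives
\be
H(i\nu+0)=\sigma\left[\frac\pi2\,w(\nu)\,(\beta+i)\big(T(\nu)-i\big)+\beta J(\nu)\right].
\ee
The imaginary part has the sign of $T(\nu)-\beta$, and the value at $\nu_*$ is $H_*$. By
\eqref{H}, $\im H(i\nu)$ is positive for $0<\nu<\Omega_-$ and negative for $\nu>\Omega_+$.
Near the two ends of the interval,
\[
H(\lambda)=\pm\frac\sigma2\,(\beta+i)\,w(\Omega_\pm)\ln|\lambda-i\Omega_\pm|+O(1)\,,
\]
so these signs persist on small semicircles around $i\Omega_\pm$. The image of the indented
positive imaginary axis thus starts at the real point $H(0)$, runs in the upper half plane,
crosses the real axis only at $H_*$, and tends to $0$ in the lower half plane. Moreover
$H(\bar\lambda)=\overline{H(\lambda)}$ and $H(\infty)=0$. For any $c>0$ different from
$H(0)$ and $H_*$, the number of roots of $H(\lambda)=c$ with $\re\lambda>0$ is therefore
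\be
n(c)=2\,\Theta(H_*-c)-\Theta\big(H(0)-c\big)\,, \label{count}
\ee
where $\Theta$ is the step function.

If $H=1$ has a root with $\re\lambda>0$, then by the open mapping theorem so has $H=c$ for
all $c$ slightly larger than $1$, and \eqref{count} gives $H_*>1$. The same argument shows
that there are at most two such roots. Conversely, let $H_*>1$. If $H(0)\ne1$, then
$n(1)\ge1$. If $H(0)=1$ there is a positive real root, since $H'(0)>0$ and $H(+\infty)=0$.

It remains to pass from a growing mode to instability. Near $a_0$, Eq.~\eqref{ric} is a
smooth differential equation in the space of continuous functions of $\omega$. Its
linearization \eqref{lin} is a rank-one perturbation of multiplication by $i\Omega$, so its
spectrum in $\re\lambda>0$ consists of the isolated roots of $H=1$. The strong unstable
manifold theorem gives a nonconstant solution that tends to $a_0$ as $t\to-\infty$. Along
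it $Z$ is not constant: otherwise $\sigma$ would be constant, and each $a(\omega,t)$ would
stay at a fixed hyperbolic distance from $a_0(\omega)$. Starting on this solution at
earlier and earlier times, we obtain arbitrarily small perturbations that produce the same
change of $Z$. This proves Result 1.

\subsection{Size of the incoherent phase}

(i) For $z\ge2$, comparing \eqref{H} with \eqref{inc} gives $H(0)>\beta r=\alpha\ge1$, so
there is a positive real eigenvalue. Next let $\sigma\le3\omega_-/5$. Then
$\Omega\ge4\omega/5$, whence $w\ge2/(9\gamma)$ and $r\le5\sigma m/9$. Also
$\omega-\Omega\le\omega_-/5<\nu_*$, so that
\[
\sigma J(\nu_*)=\av{\frac{\sigma}{\omega+\Omega}\,\frac{\omega}{\Omega+\nu_*}}\le r\,,
\qquad H_*\ge\frac{9\pi}{25}\,\frac{\alpha^2}{\gamma m^2\sigma}-|\alpha|\,.
\]
Since $9\pi>25$, condition \eqref{suff} implies $H_*>1$. With $t=\ln(\omega_+/\omega_-)$,
the elementary inequality $e^t-1\ge3t^2/2$ gives
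$\gamma m^2\omega_-=t^2/[2(e^t-1)]\le1/3$. For $|\alpha|\ge1/2$ the second bound in
\eqref{suff} is thus at least $\omega_-/2$.

(ii) At small $k$ no stationary state has $\sigma\ge\omega_-$. For $z>1$ this follows from
$\sigma\le2k$. For $0<z<1$, note that the mean of $\sin\theta$ is $\omega/\sigma$ for
oscillators at rest and $\sigma/(\omega+\Omega)$ for rotating ones. If $\sigma\ge\omega_-$
this gives $r\ge\omega_-^2/(4\sigma)$, and $\sigma\le2kr^\alpha$ yields $\sigma^z=O(k)$, a
contradiction. On the incoherent branch $k(\sigma)$ is continuous and positive on
$(0,\omega_-]$. Small $k$ therefore forces small $\sigma$, and (i) applies.

Only the uniform state, for $1<z<2$, is left. Take the initial condition
$a\equiv\delta\in(0,1/4]$ and let $t_0=\min\{1/2,1/(4k)\}$. Since
$d|a|/dt\le\sigma/2\le k$, we have $|a|\le1/2$ up to time $t_0$. For
$0\le t'\le t\le t_0$ it follows that $\re[e^{i\omega(t-t')}(1-a^2)]\ge1/4$. Duhamel's
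formula for \eqref{ric} then gives
\[
\re Z(t)\ge\frac\delta2+\frac18\int_0^t\sigma\,dt'\ge\frac\delta2+\frac k8\int_0^t(\re Z)^\alpha\,dt'\,.
\]
Hence $r(t_0)\ge[(1-\alpha)kt_0/8]^{1/(1-\alpha)}$, however small $\delta$ is.

(iii) If $z\ge2$, then $E\ge4$ and (i) applies. So let $z<2$. Since $w$ increases and
$w/\Omega$ decreases, we have $w(\Omega)\le w(\nu)(\Omega+\nu)/\nu$ and
\be
0<J(\nu)\le w(\nu)\,\frac{\Omega_+-\Omega_-}{\nu}\,,\qquad \Omega_+^2-\Omega_-^2=4\gamma\,.
\label{Jb}
\ee
Suppose first that $\sigma\le1/2$. Then $J/w=O(\gamma)$, so
$H_*=\frac\pi2\,\sigma w(\nu_*)(1+\beta^2)(1+O(\gamma))$. The quantities $4\gamma w$ and
$2r/\sigma$ lie between positive absolute constants and equal $1+O(\sigma^2+\gamma^2)$.
Therefore $H_*$ is comparable with $E/\gamma$, and
\be
H_*=\frac{\pi E}{8\gamma}\,\big[1+O(\gamma+\sigma^2)\big]\,. \label{HE}
\ee
If $E/\gamma$ exceeds a large constant, then $H_*>1$. Otherwise $\sigma\le E=O(\gamma)$,
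and \eqref{HE} gives the claim.

Suppose now that $\sigma>1/2$. Then $E>1/2$ and we have to prove instability. Here
$r\ge1/8$, so $\beta<8$. The function $\ln(w/\Omega)$ has derivative $-1/\omega$, and
$\Omega_+-\Omega_-\le2\sqrt\gamma$. Hence
\[
T(\nu)=\frac1\pi\ln\frac{\Omega_+^2-\nu^2}{\nu^2-\Omega_-^2}+O(\sqrt\gamma)\,.
\]
From $T(\nu_*)<8$ we get $\nu_*^2\ge{\rm const}\cdot\gamma$, and so
$w(\nu_*)\ge{\rm const}\cdot\gamma^{-1/2}$. If $\beta\ge0$, then
$H_*\ge\frac\pi2\sigma w(\nu_*)$. If $\beta<0$, the same formula gives
$\nu_*\ge\Omega_+/2$. Then $J\le2w$ by \eqref{Jb}, and
$H_*\ge(\frac\pi2-1)\sigma w(\nu_*)$. In both cases $H_*>1$ for small $\gamma$.

(iv) The first form of \eqref{H} holds for any $g$, with $m=\av{1/\omega}$. Away from the
segments $\pm i[\omega_-,\omega_+]$ it is analytic in $\lambda$ and in small $\sigma$, and
\be
H(\lambda)=\frac\alpha m\av{\frac{\omega}{\omega^2+\lambda^2}}
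+\frac{\sigma\lambda}{2}\av{\frac1{\omega^2+\lambda^2}}+O(\sigma^2)\,.
\ee
At $\sigma=0$, $H(i\nu)$ is a weighted mean of $\alpha\omega^2/(\omega^2-\nu^2)$. For
$0<\alpha<1$ it grows from $\alpha$ to at least $\alpha\omega_+^2/(4\gamma)>1$ as $\nu$
goes from $0$ to $\omega_-$. For $\alpha<0$ it grows from $0$ to at least
$|\alpha|\omega_-^2/(4\gamma)>1$ as $\nu$ decreases from $\infty$ to $\omega_+$. So $H=1$
has a simple root $i\nu_0$ with $\nu_0$ outside the band, and $\omega^2-\nu_0^2$ has the
sign of $\alpha$. The implicit function theorem gives
\be
\lambda=i\nu_0+\frac{\sigma m}{4\alpha}\,
\frac{\av{(\omega^2-\nu_0^2)^{-1}}}{\av{\omega\,(\omega^2-\nu_0^2)^{-2}}}+O(\sigma^2)\,,
\ee
which has positive real part. This completes the proof of Result 2. For a narrow band
$\lambda\simeq i\sqrt{2-z}+\sigma/4$, whatever the shape of $g$.

\subsection{Response to a periodic field at the edge of the band}

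From now on $z$ and $\gamma$ are fixed as in (A) or (B), and $\chi={\rm sgn}\,\alpha$. We
prescribe a real continuous field $\sigma(\tau)$, $2\pi$-periodic in $\tau=\nu t$, compute
the resulting $Z$, and then impose self-consistency. An index $n$ on a periodic function
denotes the coefficient of $e^{in\tau}$, and $\|\cdot\|$ is the supremum norm.

As in the method of Omel'chenko \cite{om}, which was used to compute periodic states of
Lorentzian Winfree networks in \cite{lo}, we use the fact that the period map of
\eqref{ric} is a M\"obius transformation. For real $\omega$ it is an automorphism of the
unit disc. Unless it is the identity, it has exactly one fixed point in the closed disc
whose multiplier has modulus at most $1$. We let $a(\omega,\tau)$ be the corresponding
periodic solution. For $\im\omega>0$ the flow points strictly inward on $|a|=1$. There is
then a unique periodic solution in the disc, which is attracting and holomorphic in
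$\omega$. By analyticity the period map is the identity for at most finitely many $\omega$
in the band. Away from these values, uniqueness implies that $a$ is continuous in
$(\omega,\sigma,\nu)$ for $\im\omega\ge0$. By dominated convergence $Z=\av a$ depends
continuously on $(\sigma,\nu)$.

Our small parameter is the first harmonic $h=\sigma_1>0$. We put
\be
\eps=\big[\ln(1/h)\big]^{-1/2},\qquad \mu=h/\eps^2\,,\qquad
\nu=\omega_e+\chi hx\,,\quad|x|\le2\,,
\ee
and assume $\|\sigma\|=O(\eps\mu)$. Note that $\mu$ is smaller than any power of $\eps$.
Let $I$ be the part of the band within distance $\min\{\gamma,\omega_e/2\}$ of $\omega_e$,
and let
\[
y=\chi(\omega-\nu)/h\,,\qquad c_n={\rm PV}\av{(\omega-n\nu)^{-1}},\qquad g_n=g(n\nu)\,.
\]
On $I$ the variable $y$ increases from the value $-x$ at the edge. We shall show that,
uniformly in $\tau$,
\be
Z(\tau)=Be^{i\tau}+\frac12\sum_{n\ne1}(ic_n+\pi g_n)\,\sigma_ne^{in\tau}+O(\eps^2\mu^2)\,,
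\label{resp}
\ee
\be
\im B=\frac{\chi\mu}{4\gamma}\,\big[1+O(\eps^2)\big]\,,\qquad \re B=\Lambda+O(\mu^2)\,,\qquad
\Lambda=\frac1{2\gamma}\int_I\sqrt{(1-\xi^2)_+}\;d\omega\,. \label{B}
\ee
Here $\xi(\omega)$ is a real function such that
\be
\chi\,\xi=y+O\big(\mu(1+|y|)\big)\,, \label{xi}
\ee
and the oscillators with rotation number $\nu$ are exactly those in $I$ with $|\xi|\le1$.

\emph{Frequencies in $I$.} For real $d$ and complex $b$ let
\[
M(d,b)=\begin{pmatrix} id/2&b\\ \bar b&-id/2\end{pmatrix}.
\]
These matrices form the Lie algebra $su(1,1)$, and \eqref{ric} is the equation for the
ratio $a=Y_1/Y_2$ of the components of a solution of
$\nu\,\partial_\tau Y=M(\omega,\sigma/2)Y$. We look for a periodic $C^1$ matrix
$U=M(\vartheta(\tau),b(\tau))$ with $\vartheta_0=b_1=0$, a real constant $\tilde\omega$ and
a complex constant $\tilde h$, such that
\be
e^{-U}M(\omega,\sigma/2)\,e^{U}-\nu\,e^{-U}\partial_\tau e^{U}=M(\tilde\omega,\tilde he^{i\tau}/2)\,.
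\label{nf}
\ee
For $\sigma=0$ a solution is $U=0$, $\tilde\omega=\omega$, $\tilde h=0$. The linearization
of \eqref{nf} at this point is
\[
\nu\,\partial_\tau\vartheta+(\tilde\omega-\omega)=0\,,\qquad
\nu\,\partial_\tau b-i\omega b+\tilde he^{i\tau}/2=\sigma/2\,.
\]
The left-hand sides define an isomorphism onto the pairs of continuous periodic functions,
with inverse bounded uniformly for $\omega\in I$. Indeed the multipliers $1/(n\nu)$,
$n\neq0$, and $1/(n\nu-\omega)$, $n\ne1$, are uniformly square summable. This bounds
$\|\vartheta\|$ and $\|b\|$, and the equations then bound the derivatives. The implicit
function theorem solves \eqref{nf}, and up to errors $O(\|\sigma\|^2)=O(h\mu)$,
\be
\tilde\omega=\omega\,,\qquad\tilde h=h\,,\qquad\vartheta=0\,,\qquad
b=\sum_{n\ne1}\frac{i\,\sigma_ne^{in\tau}}{2(\omega-n\nu)}\,. \label{b}
\ee
Write the ratio of the components of $e^{-U}Y$ as $e^{i\tau}v$. Then $v$ obeys the
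autonomous equation
$\nu\,\partial_\tau v=i(\tilde\omega-\nu)v+(\tilde h-\tilde h^*v^2)/2$. Put
$\xi=(\tilde\omega-\nu)/|\tilde h|$, which satisfies \eqref{xi}. The selected solution is
\[
v=\frac{\tilde h}{|\tilde h|}\,F(\xi)\,,\qquad
F(\xi)=\begin{cases}i\xi+\sqrt{1-\xi^2}\,,&|\xi|\le1\,,\\[2pt]
i\xi\big(1-\sqrt{1-\xi^{-2}}\,\big)\,,&|\xi|>1\,.\end{cases}
\]
The rotation number equals $\nu$ exactly when $|\xi|\le1$. Outside $I$ it is
$\omega+O(\|\sigma\|)\ne\nu$.

Undoing the transformation gives $a=e^{i\tau}v+b+O(\|\sigma\||v|^2+\|\sigma\|^2)$. Since
$F=i/(2\xi)+O(\xi^{-3})$ at large $\xi$, Eq.~\eqref{xi} yields
\[
\int_I|F|^2d\omega=O(h)\,,\qquad\int_I|F|\,d\omega=O(\mu)\,,\qquad
\int_I\im F\,d\omega=\frac{\chi\mu}2+O(h)\,.
\]
As $\tilde h/|\tilde h|=1+O(\mu)$, the quantity $(2\gamma)^{-1}\int_Iv\,d\omega$ has the
form \eqref{B}. The error in $a$ integrates to $O(\eps^2\mu^2)$.

\emph{The rest of the band.} This is an interval whose ends stay away from all multiples of
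$\nu$; for $z>1$ we use here that $\omega_+/\omega_-$ is not an integer. The function $a$
is bounded and holomorphic in the upper half plane, so we may replace the interval by the
semicircle above it. On the semicircle $\nu\partial_\tau-i\omega$ has a uniformly bounded
inverse. The contraction principle gives a periodic solution
$\sum_ni\sigma_ne^{in\tau}/[2(\omega-n\nu)]+O(\|\sigma\|^3)$, which lies in the disc and is
therefore the selected one. Its term $n=1$ adds to $B$ a purely imaginary number of order
$h$. The other terms, together with the integral of $b$ over $I$, give the sum in
\eqref{resp}, where $\pi g_n$ comes from passing above the pole $n\nu$. This proves
\eqref{resp} and \eqref{B}.

\subsection{Partial locking at weak coupling}

\emph{The fixed point problem.} Let $q_0=\sqrt{|\alpha|\gamma m}$, and let $\Pi$ be the
projection that removes the harmonics $0,\pm1$. We take
\be
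\sigma=\frac h{s_1}\,(1+s)\,,\qquad s=2s_1\cos\tau+u\,,\qquad s_1=q\eps\,,
\ee
where $q\in[q_0/2,2q_0]$, and $u=\Pi u$ is real and continuous with $\|u\|\le C_0\eps^2$.
The constant $C_0$ is chosen below. From the response $Z$ we form
\[
P=|Z|^\alpha(1+\re Z)\,,\qquad\hat s=P/P_0-1\,.
\]
If $\hat s=s$, we have a solution of \eqref{kin} with $k=\sigma_0/P_0$.

Write $B=i\chi Re^{-i\chi\phi}$ with $R>0$. By \eqref{B}, and since $\Lambda=O(h)$,
\be
R=\frac\mu{4\gamma}\big[1+O(\eps^2)\big]\,,\qquad\sin\phi=\frac\Lambda R+O(\mu)\,,\qquad
\phi=O(\eps^2)\,. \label{Rphi}
\ee
We use the shifted time $\tau'=\tau-\chi\phi$ and mark with a prime the Fourier
coefficients with respect to it. Then \eqref{resp} reads
\be
\zeta\equiv\frac Z{i\chi R}=e^{i\tau'}+\chi\eta\Big[m+\sum_{n\ne0,1}(c_n-i\pi g_n)\,s_n'e^{in\tau'}\Big]
+O(\eps^2\mu)\,,\qquad\eta=\frac{\sigma_0}{2R}=\frac{2\gamma\eps}q+O(\eps^3)\,. \label{zeta}
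\ee
The sum is a bounded operator on continuous functions, since $c_n=O(1/|n|)$ and only
finitely many $g_n$ are nonzero. Thus $e^{-i\tau'}\zeta=1+W$, with
$W=\chi\eta\,(me^{-i\tau'}+c_{-1}s_1e^{-2i\tau'})+O(\eps^3)$. Expanding
$|1+W|^\alpha$ to second order, and using $\re Z=O(\mu)$, we get
\be
\hat s=2A_1\cos\tau'+2A_2\cos2\tau'+O(\eps^3)\,, \label{shat}
\ee
\be
A_1=\frac{|\alpha|m\eta}2=\frac{q_0^2}q\,\eps+O(\eps^3)\,,\qquad
A_2=\frac{|\alpha|\,c_{-1}\eta s_1}2+\frac{\alpha(\alpha-2)}8\,m^2\eta^2\,. \label{A}
\ee
The ratio $|A_2|/\eps^2$ has a bound independent of $C_0$. We take $C_0$ equal to three
times this bound, so that $\|\Pi\hat s\|\le C_0\eps^2$ for all $h$ up to some $h_0>0$.

Consider the map
\be
(u/\eps^2,\ q,\ x)\ \longmapsto\ \big(\Pi\hat s/\eps^2,\ \ [\re\hat s_1/\eps],\ \ [x+\chi\,\im\hat s_1]\big)\,,
\label{map}
\ee
where the square brackets denote truncation to $[q_0/2,2q_0]$ and to $[-2,2]$,
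respectively. It sends a closed bounded convex set, independent of $h$, into itself. For
$h$ in an interval $[h_1,h_0]$ with $h_1>0$ it is jointly continuous. Its range is
relatively compact, because $|Z|\ge R/2$ and $Z$ is uniformly Lipschitz in $\tau$ by
\eqref{ric}. Under these hypotheses the continuation theorem of Leray--Schauder and Browder
\cite{ls} gives a connected set of fixed points that meets both $h=h_1$ and $h=h_0$.

At a fixed point $u=\Pi\hat s$. By \eqref{shat} and \eqref{A}, $q$ cannot be an end of its
interval. Hence
\be
\re\hat s_1=s_1=q_0\eps+O(\eps^3)\,,\qquad
\chi\,\im\hat s_1\,\cos\phi=\chi\,\im\hat s_1'-s_1\sin\phi\,, \label{s1}
\ee
where the second relation follows from $\hat s_1'=\hat s_1e^{i\chi\phi}$. We now show that
$\chi\,\im\hat s_1$ would be positive at a fixed point with $x=-2$, and negative at one
with $x=2$. Both are incompatible with \eqref{map}. It follows that $|x|<2$ and
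$\im\hat s_1=0$, that is, $\hat s=s$.

\emph{Case (A).} The sign is decided by a term of order $\mu$, far below the error in
\eqref{shat}. We isolate it by parity in $\tau'$. Let $D$ be the norm of the odd part of
$s$. In this case $g_n=0$ for all $n\ne1$. Keeping only the even part of $s$ in
\eqref{zeta} and dropping the error term defines a function $\zeta_{\rm ev}$ with real
Fourier coefficients. So $|\zeta_{\rm ev}|=1+O(\eps)$ is even, and
$\zeta=\zeta_{\rm ev}+O(\eps D+\eps^2\mu)$. Moreover $\re Z=-\chi R\sin\tau'+O(\eps\mu)$.
The odd part of $\hat s$ is therefore
\be
\hat s_{\rm odd}=-\chi R\sin\tau'+O(\eps D+\eps\mu)\,. \label{odd}
\ee
Applying $\Pi$, we see that the odd part of $u$ is $O(\eps D+\eps\mu)$. That of
$2s_1\cos\tau$ is $O(\eps|\phi|)$. Adding the two and absorbing the term $\eps D$ gives
$D=O(\eps|\phi|+\eps\mu)$. Then \eqref{odd} yields
$\chi\,\im\hat s_1'=R/2+O(\eps^2|\phi|+\eps\mu)$, and by \eqref{Rphi} and \eqref{s1},
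\be
\chi\,\im\hat s_1\,\cos\phi=\frac R2\,\big[1+O(\eps)\big]-\frac{s_1\Lambda}R\,\big[1+O(\eps)\big]\,.
\label{balA}
\ee
At $x=-2$, Eq.~\eqref{xi} shows that $\Lambda=0$ exactly, so \eqref{balA} is positive. At
$x=2$ one has $\Lambda\sim\pi h/(4\gamma)$. The second term is then of order
$\eps^3\gg R$, and \eqref{balA} is negative.

At the solution, \eqref{balA} gives $\Lambda\sim R^2/(2s_1)>0$, so a positive fraction of
the oscillators is locked. The ratio $\Lambda/h$ is of exact order $\mu/\eps^3$. It tends
to zero and is much larger than $\mu^{3/2}$. By \eqref{B} and \eqref{xi}, $\delta=1+x$ then
satisfies $\mu\ll\delta\ll1$, and
\[
f\sim\frac{h\delta}{2\gamma}\,,\qquad\Lambda\sim\frac h{2\gamma}\,\frac{2\sqrt2}3\,\delta^{3/2}\,.
\]
Hence $f^3\sim9h\Lambda^2/(16\gamma)$. Inserting $h\sim4\gamma R\eps^2$ and
$s_1^2\sim|\alpha|\gamma m\eps^2$ gives the first formula in \eqref{f}.

\emph{Case (B).} Now $\chi=1$ and $2\nu$ lies in the band, so $g_2=1/2\gamma$. At a fixed
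point \eqref{shat} gives $s=2s_1\cos\tau'+2A_2\cos2\tau'+O(\eps^3)$. From \eqref{A},
\eqref{s1} and $c_{-1}=(2\gamma)^{-1}\ln(1/\omega_-)+O(h)$ we obtain
\[
\eta=\frac{2s_1}{\alpha m}+O(\eps^3)\,,\qquad A_2=-\frac{\kappa s_1^2}\alpha+O(\eps^4)\,.
\]
By \eqref{zeta}, $\zeta$ is a function with real Fourier coefficients plus
$-i\pi\eta g_2A_2e^{2i\tau'}+O(\eps^4)$. Therefore
$\hat s_{\rm odd}=\pi\alpha\eta g_2A_2\sin\tau'+O(\eps^4)$ and
$\im\hat s_1'=\pi\kappa s_1\eps^2/2+O(\eps^4)$. With \eqref{B}, \eqref{Rphi} and \eqref{s1}
this gives
\be
\im\hat s_1\,\cos\phi=2s_1\eps^2\left[\frac{\pi\kappa}4-\int_{-x}^\infty\sqrt{(1-y^2)_+}\;dy+o(1)\right].
\ee
Since $0<\kappa<1$, this is positive at $x=-2$ and negative at $x=2$. At the solution
$x\to x_*$ and $f\sim h(1+x_*)/(2\gamma)$, which is the second formula in \eqref{f}.

\emph{The coupling.} In both cases $|Z|=R\,(1+O(\eps))$, so $P_0\sim R^\alpha$, and
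$\eps^{-2}\sim\ln(1/R)$. Uniformly over the fixed points,
\[
k^2=\frac{h^2}{s_1^2P_0^2}\sim\frac{16\gamma}{|\alpha|m}\,\frac{R^{\,4-2z}}{\ln(1/R)}\,,
\]
which is \eqref{R}. For $z\le2$ the right-hand side tends to zero as $h\to0$, and only
then. On the connected set of fixed points $k$ is continuous, and $h_1$ is arbitrarily
small. So every sufficiently small value of $k$ is attained. This proves Result 3.

\section{Conclusions}

We have given an exact criterion, Eq.~\eqref{Hstar}, for the linear stability of
incoherence in the generalized Winfree model. For a narrow band \eqref{inc} and \eqref{E}
give $k=\sigma\,(1+O(\gamma\ln\gamma))$ throughout the stable set. To leading order this set
is therefore the ellipse
\be
\left(k-\frac{4\gamma}\pi\right)^2+4(z-1)^2<\left(\frac{4\gamma}\pi\right)^2 .
\ee
Its section at $z=1$ is the interval $0<k<8\gamma/\pi$ of \cite{as}. When $z$ moves away
from $1$, in either direction, the interval detaches from $k=0$, and it closes at
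$|z-1|\simeq2\gamma/\pi$. This replaces the steady growth of the incoherent region with $z$
reported in \cite{gm}. For $0<z<2$ the standard model is the only one that has a stable
stationary state at arbitrarily weak coupling.

Partially locked states reach down to $k=0$ on both sides of $z=1$. The cluster is made of
the fastest oscillators for $z<1$ and of the slowest ones for $z>1$. For $z<2$ the
amplitude scales as $[k^2\ln(1/k)]^{1/(4-2z)}$, while for $z=2$ it is exponentially small,
$\ln(1/R)\sim16\gamma/(mk^2)$. Since $R$ is small and $f$ is smaller still, these states
would be hard to distinguish from incoherence with the $N\le1000$ oscillators used in
\cite{gm}. Our results do not affect the death boundaries found there, nor the observed
jump of $r$ at the boundary of the locked phase.

Some questions remain open. We have proved that the periodic states exist, but not that
they attract nearby solutions. The construction does not cover the values of $\gamma\ge1/3$
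for which $z>1$ and either $\omega_+/\omega_-$ is an integer or $\kappa\le0$. Finally, we
have not studied the stability of the uniform state for $z\ge2$.

\end{document}
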